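\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cyc}{\sum\nolimits_{\rm cyc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

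\begin{document}

\title{Cubic equations of Mumford's fake projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed Mumford's fake projective plane bicanonically in $\Pp^9$ by ten explicit $2$-adic Poincar\'e series and prove that the image is cut out by $84$ cubics.
\end{abstract}

\maketitle

\section{Introduction}
A fake projective plane is a smooth projective surface of general type with $p_g=q=0$ and $K^2=9$. The first one was constructed by Mumford \cite{Mum} as a quotient of the $2$-adic Drinfeld plane, and the enumeration of these surfaces as ball quotients is in \cite{CS}. Borisov and Keum \cite{BK0,BK} gave the first equations of a fake projective plane, namely $84$ cubics in its bicanonical embedding in $\Pp^9$. Later computer calculations \cite{B,BBF,BF,BJL,BW,BM} have raised the number of conjugate pairs with known equations to fifteen. Mumford's surface is not among them. The general results that we know of concern very ampleness of $2K$, as in \cite{CK}, or syzygies of higher multiples of $K$, as in \cite{NY}. They do not determine the bicanonical equations.

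\medskip
In this paper we show that Mumford's surface is also defined by $84$ cubics. The argument does not start from a list of candidate equations and does not use a computer. It is based on the degeneration of the surface at the prime $2$, which was described by Mumford and Ishida \cite{Mum,I} and was used by Fakhruddin \cite{F} to study line bundles of low degree.

\medskip
Let $\lambda\in 2\Zz_2$ be a root of $\lambda^2+\lambda+2$ and put $\theta=(\lambda-1)/2$. Let $\zeta$ be a seventh root of unity with $\zeta+\zeta^2+\zeta^4=\lambda$. The seven linear forms $\ell_j(x)={\rm Tr}(\zeta^{-j}x)$, $j\in\Zz/7\Zz$, on $\Qq_2(\zeta)\cong\Qq_2^3$ satisfy
\begin{equation}\label{rel}
\ell_{j-1}+\ell_{j-2}+\ell_{j-4}=\lambda\ell_j,\qquad
\ell_{j+1}+\ell_{j+2}+\ell_{j+4}=\lambda\theta\ell_j .
\end{equation}
Let $\Gamma\subset\PGL_3(\Qq_2)$ be generated by the substitutions $g_0,\ldots,g_6$ of Table \ref{gens}. We will see that the quotient $X$ of the Drinfeld plane by $\Gamma$ is Mumford's surface.

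\medskip
A \emph{flag} is a pair $(p,j)$ with $k=p-j\in\{1,2,4\}$. Its \emph{type} is $\al$, $\be$ or $\ga$ respectively, and we denote it by $j\al$, $j\be$ or $j\ga$. Its \emph{frame} is $(X_0,X_1,X_2)=(\ell_{j+k},\ell_{j+4k},\ell_j)$. Put
$$\Delta=\ell_0\ell_1\cdots\ell_6,\qquad \Omega=\ell_0\,d\ell_1d\ell_2+\ell_1\,d\ell_2d\ell_0+\ell_2\,d\ell_0d\ell_1 .$$
We define $U_0,\ldots,U_9$ to be the sums of all $\Gamma$-translates of the ten forms
\begin{equation}\label{seeds}
\frac{\ell_i\,\Omega^2}{\Delta}\quad(i=0,1,2),\qquad
\frac{\Omega^2}{X_0X_1X_2(X_0+X_1)(X_1+X_2)(X_2+\theta^{-1}X_0)},
\end{equation}
where $(X_0,X_1,X_2)$ runs over the frames of $6\al,3\ga,6\be,0\al,4\ga,0\be,6\ga$.

\begin{theorem}\label{main}
The series $U_0,\ldots,U_9$ converge to a basis of $H^0(X,2K)$ and embed Mumford's fake projective plane $X$ in $\Pp^9$. The cubics that vanish on $X$ form a space of dimension $84$. They generate the homogeneous ideal of $X$ in all degrees $\geq3$, and in particular they cut out $X$ as a scheme.

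The number $r$ of independent quadrics through $X$ is at most one. The minimal resolution of $\bigoplus_kH^0(X,2kK)$ over $S=\Qq_2[U_0,\ldots,U_9]$ is
$$
\begin{array}{c}
0\to S(-9)^{28}\to S(-8)^{189}\to S(-7)^{540}\to S(-6)^{840}\to S(-5)^{756}\to\\[.2em]
\to S(-4)^{378}\to S(-3)^{84}\oplus S(-2)^r\to S\oplus S(-2)^r .
\end{array}
$$
\end{theorem}

The statements about the embedding and its equations are preserved by field extension, so they hold for the complex forms of $X$.

\medskip
Ideally one would like to know that every fake projective plane has the resolution found in \cite{BK0}, which is the one above with $r=0$. We do not prove this. Our theorem is about Mumford's surface only, and we do not decide whether $r$ is $0$ or $1$. Also, the cubics are obtained as the relations among explicit series; we do not identify their coefficients as algebraic numbers.

\medskip
Section \ref{s2} describes the special fiber. In Section \ref{s3} we find that it lies on at most two quadrics, and in Section \ref{s4} a calculation modulo $4$ gives $r\leq1$. In Section \ref{s5} we deduce Theorem \ref{main}, using the scarcity of points of small degree on $X$ over $\Qq_2$.

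\section{The surface and its special fiber}\label{s2}
Write $p\mapsto p^*$ for the involution of $\Zz/7\Zz$ that exchanges $0$ and $5$ and fixes the rest. With $j=p^*$, the substitution $g_p$ sends $(\ell_{p-1},\ell_{p-2},\ell_{p-4})$ to $(\ell_{j+4},\ell_{j+1},\ell_{j+2})$ with two entries exchanged. We record the exchange as a transposition $\pi_p$ of $\al,\be,\ga$. By \eqref{rel} we have $g_p\ell_p=\theta\ell_{p^*}$.

\begin{table}[htp]
\caption{The generators of $\Gamma$.}\label{gens}
\small
$$
\begin{array}{|c|ccccccc|}\hline
p&0&1&2&3&4&5&6\\ \hline
\text{indices of }\ell_{p-1},\ell_{p-2},\ell_{p-4}&653&064&105&216&320&431&542\\
\text{indices of their images}&620&253&436&540&516&142&310\\
\pi_p&(\al\be)&(\al\be)&(\al\ga)&(\al\ga)&(\al\be)&(\al\be)&(\be\ga)\\ \hline
\end{array}
$$
\end{table}

Label the points of $\Pp^2(\Ff_2)$ by $p\leftrightarrow\zeta^p$. The line $\ell_j=0$ consists of $j+1,j+2,j+4$, so our flags are the flags of this plane. The \emph{successor} of a flag of type $x$ at the point $p$ is the flag of type $\pi_p(x)$ on the line $p^*$. This divides the $21$ flags into seven cycles
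$$
\begin{array}{c}
A=(6\al,5\be,5\al),\quad B=(3\ga,5\ga,2\al),\quad C=(6\be,1\al,2\ga),\quad D=(0\al,1\be,3\be),\\[.2em]
E=(4\ga,1\ga,0\ga),\quad F=(0\be,2\be,4\al),\quad G=(6\ga,3\al,4\be).
\end{array}
$$

\begin{lemma}
The group $\Gamma$ is torsion free and acts simply transitively on the vertices of the building of $\PGL_3(\Qq_2)$. The quotient $X$ is Mumford's fake projective plane.
\end{lemma}

\begin{proof}
The element $g_p$ sends the frame $(X_0,X_1,X_2)$ of a flag at $p$ to $(\theta X_2',X_0',X_1')$, where the primes refer to its successor. So $g_{p''}g_{p'}g_p=\theta$ whenever $(p,p',p'')$ are the points of a cycle. These triples are $006$, $023$, $126$, $135$, $154$, $245$, $346$. They form a triangle presentation, and by \cite[Part I]{CMSZ} the abstract group that they define acts simply transitively on the vertices of a building of type $\widetilde A_2$.

Let $\Lambda$ be the lattice spanned by the $\ell_j$. Then $g_p\Lambda=\Lambda+\frac12\Zz_2\ell_{p^*}$, while $g_p^{-1}\Lambda$ consists of the forms that vanish at $p$ modulo $2$. These are the fourteen neighbors of $\Lambda$, with the correct incidences. Thus the map from the abstract building to that of $\PGL_3(\Qq_2)$ is a covering, hence an isomorphism. A nontrivial element of finite order would rotate a chamber and produce a triple $ppp$.

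There are three torsion free vertex transitive lattices: Mumford's, and two which are conjugate into $\PGL_3(\Qq(\sqrt{-15}))$. See \cite[Part II]{CMSZ}, \cite{IK} and \cite[Sections 1, 2]{F}. Both the trace and the determinant of $g_1$ equal $\theta$, so ${\rm tr}^3/\det=\theta^2$ is an irrational element of $\Qq(\sqrt{-7})$. This excludes the last two lattices.
\end{proof}

We use the following facts from \cite{Mum}. The surface $X$ has a regular projective model $\Xx$ over $\Zz_2$, whose special fiber $X_0$ is irreducible with normal crossings. The normalization of $X_0$ is the blowup $Y$ of $\Pp^2_{\Ff_2}$ at its seven points. Let $\Ee_p$ be the exceptional curves and $\Ll_j$ the proper transforms of the lines. Then $g_p$ glues $\Ee_p$ to $\Ll_{p^*}$. The flags are the intersection points of these curves, and the seven cycles give the triple points of $X_0$. The relative dualizing sheaf $\omega$ pulls back to $K_Y+\sum\Ll_j+\sum\Ee_p$, which is the class of quartics through the seven points.

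\medskip
The $\Zz_2$-modules $\Vv=H^0(\Xx,\omega^2)$ and $\Rr=H^0(\Xx,\omega^4)$ are free of ranks $10$ and $55$. On the open set where all $\ell_j$ are units we write a section of $\omega^{2k}$ as $f\cdot(\Omega^2/\Delta)^k$. Modulo $2$ or $4$ this identifies it with a rational function $f$ of degree $k$.

\medskip
To each index $j$ we attach the coordinates
$$
t=\ell_j,\qquad(\al,\be,\ga)=(\ell_{j-1},\ell_{j-2},\ell_{j-4})-\tfrac{\lambda}{3}(t,t,t),\qquad\al+\be+\ga=0,
$$
and the functions
$$
u=\ga/\al,\qquad P_\al=\be\ga/\al,\qquad Z_\al=\be\ga^2/\al^2,\qquad y_{j\al}=\ell_{j-2}\ell_{j-4}/\ell_j .
$$
Every such formula has two \emph{cyclic images}, obtained by the substitution $\al\to\be\to\ga\to\al$, $u\to v\to w\to u$ together with doubling of all offsets from $j$. This defines $v,w,P_\be,y_{j\be}$ and so on, and $\cyc$ denotes the sum of an expression and its cyclic images. From \eqref{rel} we get
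\begin{equation}\label{mod4}
\ell_{j-1}\equiv\al+2t,\qquad\ell_{j+4}\equiv-\al+2\be-t\pmod4
\end{equation}
and their cyclic images. We will constantly use the identities
$$
\tfrac1\al(\be,\ga,P_\al,P_\be,P_\ga)=(-1-u,\;u,\;-u-u^2,\;-1-v,\;w),
$$
as well as $\frac1\al(Z_\al,Z_\be,Z_\ga)=(u^2+u^3,v+v^2,w^2)$ and $uv=1+v$ modulo $2$.

\medskip
We write $f=\sum c_i(f)t^i$ for the expansion at $t=0$, that is, along $\Ll_j$. We write $f=\sum d_i(f)t^i$ for the expansion at $t=\infty$, that is, along $\Ee_j$. Table \ref{basic} follows from \eqref{mod4}.

\begin{table}[htp]
\caption{Expansions of $y_{i\al},y_{i\be},y_{i\ga},\ell_i$ along $\Ll_j$.}\label{basic}
\scriptsize
$$
\begin{array}{|c|cccc|cccc|}\hline
&\multicolumn{4}{c|}{c_0\bmod 4}&\multicolumn{4}{c|}{c_1\bmod2}\\
i-j&y_{i\al}&y_{i\be}&y_{i\ga}&\ell_i&y_{i\al}&y_{i\be}&y_{i\ga}&\ell_i\\ \hline
0&2\al&2\be&2\ga&0&0&0&0&1\\
1&\al-P_\be+2Z_\be&0&0&2\ga-\be&v+v^2&v&v&1\\
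2&0&\be-P_\ga+2Z_\ga&0&2\al-\ga&w&w+w^2&w&1\\
3&2\al-P_\ga&\al+2P_\ga&\be+2\ga+2P_\ga&\ga&1+w&1+w&1+w&0\\
4&0&0&\ga-P_\al+2Z_\al&2\be-\al&u&u&u+u^2&1\\
5&\ga+2P_\be&\al+2\be+2P_\be&2\ga-P_\be&\be&1+v&1+v&1+v&0\\
6&\ga+2\al+2P_\al&2\be-P_\al&\be+2P_\al&\al&1+u&1+u&1+u&0\\ \hline
\end{array}
$$
\end{table}

For a cycle $T$ we also denote by $T$ the sum of $y_\kappa$ over its three flags. For example, $A=y_{6\al}+y_{5\be}+y_{5\al}$.

\begin{proposition}\label{basis}
We have $\Vv/2\Vv=H^0(X_0,\omega^2)$, and this space has the basis $\ell_0,\ell_1,\ell_2,A,\ldots,G$. The series $U_0,\ldots,U_9$ converge to a basis of $\Vv$.
\end{proposition}

\begin{proof}
The function $y_\kappa$ gives a section of $\omega^2$ on $Y$ which is nonzero at the flag $\kappa$ and vanishes at the other twenty. Since $\omega^2$ has degree two on each $\Ll_j$ and $\Ee_p$, a section that vanishes at all flags vanishes on these curves, so it is given by a linear form. A section from $X_0$ takes equal values at the flags of a cycle. Thus $H^0(X_0,\omega^2)$ lies in the span of the ten listed functions. It contains $\Vv/2\Vv$, which has dimension ten.

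The order of a form $\Omega^2/m_1\cdots m_6$ along the component attached to a lattice $\Lambda'$ is $2\,{\rm val}_{\Lambda'}\Omega-\sum{\rm val}_{\Lambda'}m_i$. This extends to a function on the building which is affine on chambers. It is convex, because on any apartment ${\rm val}\,m_i$ is a minimum of affine functions. Suppose that the $m_i$ are primitive in $\Lambda$. Then the order at the neighbor across $\Ll_j$ is $2$ minus the number of $m_i$ congruent to $\ell_j$. At the neighbor across $\Ee_p$ it is $4$ minus the number of $m_i$ vanishing at $p$.

So the first three forms in \eqref{seeds} have order zero at $\Lambda$ and positive order at its neighbors. Each of the others is invariant under $(X_0,X_1,X_2)\mapsto(\theta X_2,X_0,X_1)$. It has order zero on the chamber of its flag and positive order at all adjacent vertices. By convexity, the orders are positive elsewhere and grow at least linearly. Hence the series converge, and they reduce to $\ell_0,\ell_1,\ell_2$ and to $A,\ldots,G$ plus linear forms.
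\end{proof}

\section{Quadrics modulo 2}\label{s3}
Let $J\subset\Rr/2\Rr$ be the image of $\Sym^2(\Vv/2\Vv)$. For $f\in\Rr/2\Rr$ put $\rho_j(f)=c_{-1}(f)/\al\be\ga$, computed along $\Ll_j$. Suppose that $c_{-2}(f)=0$ on all seven lines, so that $f$ vanishes on the double curves. Then $f\Delta$ is a form of degree nine which is singular at the seven points. Therefore $c_{-1}(f)$ is a cubic form, and $\rho_j(f)$ is a linear combination of $1,u,v,w$. For such $f$ we define $\varphi(f)\in\Ff_2$ to be the sum of the sixteen coefficients in the positions that are starred in Table \ref{system}.

\begin{table}[htp]
\caption{The cycles containing $j\al,j\be,j\ga$, and $c_0(A),\ldots,c_0(G)$ modulo $2$ along $\Ll_j$. Here $P_{\al\be}=P_\al+P_\be$, and so on.}\label{restr}
\small
$$
\begin{array}{|c|c|ccccccc|}\hline
j&&A&B&C&D&E&F&G\\ \hline
0&DFE&\al&\be+P_\be&\al+P_{\al\be}&\al&\ga+P_\al&\be+P_\ga&\be+P_\ga\\
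1&CDE&\ga&\be+P_{\al\be}&\al&\al+P_\ga&0&P_{\al\ga}&\al+P_\be\\
2&BFC&\al+P_\ga&\be&\ga&\ga+P_\al&\be+P_\be&\al&P_{\al\be\ga}\\
3&GDB&\be&\ga&0&\al&\ga+P_{\al\be}&\al+P_{\al\be}&\be\\
4&FGE&\al+P_\be&\al&\be+P_{\be\ga}&P_{\al\ga}&\al+P_\al&0&\ga\\
5&AAB&\al+P_\be&P_\be&\ga+P_{\al\ga}&0&0&\al+P_\ga&\ga+P_\al\\
6&ACG&\ga+P_\al&\al+P_{\al\ga}&\be&\ga+P_{\be\ga}&P_\be&\be&\al\\ \hline
\end{array}
$$
\end{table}

\begin{proposition}\label{mod2}
We have $\dim J\geq53$, and $\varphi(f)=0$ for every $f\in J$ that vanishes on the double curves.
\end{proposition}

\begin{proof}
Write a quadric as $Q=Q_0(A,\ldots,G)+\sum_Tm_TT+q$, where the $m_T$ are linear and $q$ is quadratic in $\ell_0,\ell_1,\ell_2$. For $j\neq5$, the three cycles that meet $\Ll_j$ have $c_{-1}=\be\ga,\ga\al,\al\be$. The only quadratic relation among these is the sum of their pairwise products. On $\Ll_5$ we have $c_{-1}(A)=\ga^2$ and $c_{-1}(B)=\al\be$, which satisfy no relation. So $Q$ vanishes on the double curves if and only if
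$$
\begin{array}{rl}
Q_0=\!\!&x_1(CD+CE+DE+DF+EF+EG+FG)+x_2(BC+BF+CF)\\[.2em]
&+\,x_3(BD+BG+DG)+x_4(AC+AG+CG)\\[.2em]
&+\,x_5AD+x_6AE+x_7AF+x_8BE
\end{array}
$$
for some $x_i\in\Ff_2$. We have
\begin{equation}\label{resid}
\rho_j(Q)=\cyc c_0(m_T+\partial Q_0/\partial T)/\al,
\end{equation}
where $T$ is the cycle of $j\al$. For a linear form, $c_0(m)/\al=m(j+1)u+m(j+4)$. With Table \ref{restr} this gives Table \ref{system}.

\begin{table}[htp]
\caption{The coefficients of $\rho_j(Q)$. Here $T_p=m_T(p)$ and $x_{238}=x_2+x_3+x_8$, and so on.}\label{system}
\small
$$
\begin{array}{|c|l|l|l|l|}\hline
j&1&u&v&w\\ \hline
0&D_4+F_1+E_2+x_{12356}&\star\ D_1+x_2&F_2+x_{2378}&\star\ E_4+x_{368}\\
1&\star\ C_5+D_2+E_3+x_{3568}&\star\ C_2+x_{2348}&D_3+x_{23458}&E_5+x_{128}\\
2&\star\ B_6+F_3+C_4+x_{137}&\star\ B_3+x_{12348}&\star\ F_4+x_{23478}&\star\ C_6+x_{347}\\
3&\star\ G_0+D_4+B_5+x_{45}&G_4+x_{12348}&D_5+x_{238}&\star\ B_0+x_2\\
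4&\star\ F_1+G_5+E_6+x_{12368}&\star\ F_5+x_{123}&\star\ G_6+x_{23467}&E_1+x_{23468}\\
5&A_2+A_6+B_0+x_{24}&A_6+x_{23}&\star\ A_0+x_7&B_2+x_2\\
6&A_3+C_0+G_1+x_{34567}&\star\ A_0+x_{23457}&C_1+x_{2356}&\star\ G_3+x_{2345}\\ \hline
\end{array}
$$
\end{table}

The starred entries add up to zero in view of the relations $T_{j+1}+T_{j+2}+T_{j+4}=0$. This proves the second claim.

Now suppose that $Q$ maps to zero, so that all entries vanish. The last three columns determine $m_B,\ldots,m_F$ from the $x_i$. The three conditions on $A_0=A_2+A_6$ give $x_{47}=x_{2345}=0$. Then $G_3+G_4+G_6=0$ gives $x_{1678}=0$. The first entries of rows $0,1,2$ become
$$x_{12346}=x_{123457}=x_{3456}=0.$$
Thus $x_1=x_4=x_7$, $x_2=x_6=x_8$, $x_3=0$ and $x_5=x_{12}$. The first entries of rows $4$ and $6$ complete the determination of $m_G$ and $m_A$, and $q$ is then determined as well. So the kernel has dimension at most two.
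\end{proof}

Consider the following eight elements of $\Vv/2\Vv$:
\begin{equation}\label{fi}
\begin{array}{llll}
f_1=A+\ell_3,&f_2=D+E+\ell_6,&f_3=B,&f_4=C+E+F+\ell_2,\\[.2em]
f_5=C+\ell_0,&f_6=F+\ell_5,&f_7=\ell_4,&f_8=\ell_6 .
\end{array}
\end{equation}
They satisfy
\begin{equation}\label{quadric}
f_1f_2+f_3f_4+f_5f_6+f_7f_8+\ell_2^2\equiv0\pmod2 .
\end{equation}
Indeed, the left side has $x_2=x_5=x_6=x_8=1$, the other $x_i$ zero, and $(m_A,\ldots,m_G)=(\ell_6,\ell_2,\ell_5,\ell_3,\ell_3,\ell_0,0)$. All entries of Table \ref{system} vanish, so it is a quadratic form in the $\ell_j$. By Tables \ref{basic} and \ref{restr} its coefficient $c_0$ along $\Ll_5$ is zero, so it is a multiple of $\ell_5$. It also vanishes at the $\Ff_8$-point $\ell_j=\zeta^{-j}$, where $y_{(p,j)}=\zeta^{-p}$. This point lies on no line over $\Ff_2$, so the form is zero.

\section{Quadrics modulo 4}\label{s4}
We will show that the relation \eqref{quadric} does not lift. For this we need the elements of $\Vv$ modulo $4$. Let $f=m+\sum a_\kappa y_\kappa$, where $m$ is a linear form and $a_\kappa\in\{0,1\}$ is constant on each cycle. We attach to $f$ the following data modulo $2$.
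\begin{itemize}
\item $s_j=a_{j\al}+a_{j\be}+a_{j\ga}$. For a flag $\kappa$ we put $h_\kappa=s_i$, where $i$ is the line of the predecessor of $\kappa$.
\item $e_p=m(p)+a_{(p+4)\al}+a_{(p+1)\be}+a_{(p+2)\ga}$.
\item Along $\Ll_j$, the coefficient $c_0(f)$ is the sum of a linear form $\nu_j$ and a combination of $P_\al,P_\be,P_\ga$. We let $n_p\in\{0,\ell_{p-1},\ell_{p-2},\ell_{p-4}\}$ be $\pi_p(\nu_{p^*})$, read in the coordinates of index $p$. We put $n_p[i]=0$ if $n_p\in\{0,\ell_i\}$ and $n_p[i]=1$ otherwise.
\end{itemize}
Let $N_j=\ell_{j-1}\ell_{j-2}\ell_{j-4}$ and $M_j=\ell_{j+1}\ell_{j+2}\ell_{j+4}$.

\begin{lemma}\label{lift}
The function $\tilde f=f+2\delta$, where
$$
\delta=\sum_j e_{j^*}\frac{N_j}{\ell_j^2}+\sum_{\kappa=(p,j)}h_\kappa\frac{M_p}{\ell_j^2}+\sum_pn_p\frac{M_p}{N_p},
$$
is the reduction modulo $4$ of an element of $\Vv$.
\end{lemma}

\begin{proof}
By Proposition \ref{basis}, it is enough to show that $\tilde f$ gives a section of $\omega^2$ on $\Xx\otimes\Zz/4\Zz$. This scheme is Cohen--Macaulay, so we only need regularity at the generic point of each double curve $\Ee_p=\Ll_{p^*}$.

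\medskip
Near such a point we have coordinates $\be/\al$, $z=t/\al$ and $z'$ with $zz'=2$. Write the section as $\Phi\cdot(\Omega/t)^2$, so that $\Phi=\tilde ft^2/\Delta$. Let $\Phi^L_i$ and $\Phi^E_i$ be the coefficients of $t^i$ in $\Phi$ along $\Ll_{p^*}$ and $\Ee_p$. The element $g_p$ sends $t$ to $\theta t$ and preserves $(\Omega/t)^2$ modulo $4$. On $\al,\be,\ga$ it acts modulo $4$ by $\pi_p$ followed by $\al\mapsto-\al+2\be$ and its cyclic images. Call this last substitution $g$.

A regular function $F_0+\sum_{i>0}(F_iz^i+F_i'z'^i)$ restricts modulo $4$ to $2F_1'/z+F_0+F_1z+\cdots$ on one branch, and symmetrically on the other. So regularity means that $\Phi^L_i\equiv\Phi^E_{-i}\equiv0$ for $i\leq-2$, which is clear for $\tilde f$, and that
$$
\Phi^L_{-1}\equiv2g\Phi^E_{-1},\qquad\Phi^L_0\equiv g\Phi^E_0,\qquad2\Phi^L_1\equiv g\Phi^E_1\pmod4 .
$$
Put $\sigma=\cyc\be/\al$ and $\tau=\cyc1/\al$. By \eqref{mod4}, the expansions of $-t^2/\Delta$ at $t=0$ and $t=\infty$ are
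$$
t(\al\be\ga)^{-2}(1+2\sigma+\tau t+\cdots),\qquad t^{-2}(\al\be\ga)^{-1}(1+2\tau t)(1+O(t^{-2})).
$$
In the first of these the term $\tau t$ is given, and needed, only modulo $2$. Since $g(\al\be\ga)\equiv-(1+2\sigma)\al\be\ga$, the three conditions on $\tilde f$ are equivalent to
\begin{equation}\label{glue}
c_{-2}\equiv2\al\be\ga\,g(d_1),\qquad c_{-1}\equiv-\al\be\ga\,g(d_2),\qquad2c_0\equiv\al\be\ga\,g(d_3)\pmod4 .
\end{equation}

\medskip
To check them, note that the sum of $a_\kappa$ over the flags at $p$ is $s_{p^*}$. Table \ref{basic} and \eqref{mod4} then give, modulo $2$ and for every index $j$,
\begin{equation}\label{first}
c_0(f)=\nu_j+\cyc(s_{(j+1)^*}+a_{j\al})P_\al,\qquad d_1(f)=e_j+\cyc s_{j-1}\be/\al .
\end{equation}
For every flag $\kappa=(p,j)$, with $k=p-j$, Table \ref{basic} also gives
\begin{equation}\label{value}
\nu_j(p)=e_p+s_{p-2k}+s_{p^*}+a_\kappa .
\end{equation}
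Expanding $\tilde f$ along $\Ll_j$, we find
\begin{equation}\label{polar}
\frac{c_{-2}(\tilde f)}{\al\be\ga}\equiv2b_j,\quad b_j:=e_{j^*}+\cyc h_{j\al}u,\qquad
\frac{c_{-1}(\tilde f)}{\al\be\ga}\equiv\cyc\frac{a_{j\al}+2h_{j\al}+2n_{j+1}[j]u}{\al}.
\end{equation}
The first congruence in \eqref{glue} follows from \eqref{first} and the definition of $h_\kappa$.

For the other two, let $\kappa=(p,j)$, $\kappa'=(p',j')$, $\kappa''=(p'',j'')$ be a cycle, with common coefficient $a$. Rename the types cyclically at $p$ and on $j'$ so that $\kappa$ and $\kappa'$ have type $\al$. Along $\Ee_p$, the coefficients $d_3$ and $d_2$ of $\tilde f$ come from two sources. The term $2n_pM_p/N_p$ contributes $2n_p/\al\be\ga$ to $d_3$. For each of the three flags $\kappa$ at $p$, the terms with denominator $\ell_j$ or $\ell_j^2$ contribute
$$
\frac{2(a+s_{j''})}{\al^2}\ \text{ to }d_3,\qquad
\frac{-a+2s_j}{\al}+\frac{2(s_j+e_{j^*}+h_{\kappa^-})\be}{\al^2}\ \text{ to }d_2 .
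$$
Here $\kappa^-$ is the flag on the line $j$ whose type cyclically precedes that of $\kappa$. The third congruence now follows from \eqref{first}. By \eqref{value} applied to $\kappa''$ we have $s_j+e_{j^*}+h_{\kappa^-}=a+n_{p'}[j']$. So $-g$ takes the contribution to $d_2$ into $(a+2s_j+2n_{p'}[j']u)/\al$. Since $s_j=h_{\kappa'}$, this is the term of $\kappa'$ in \eqref{polar}, which proves the second congruence.
\end{proof}

We also need the constant term of $\delta$ along $\Ll_j$. With $p=j+1$, it is
\begin{equation}\label{c0delta}
\begin{array}{rl}
c_0(\delta)=n_j+\cyc\!\!\!&\big((n_p[j]+e_{(j+6)^*}+h_{(j+6)\al})P_\al\\[.3em]
&\ +\,(n_p[j+4]+h_{(j+4)\ga}+h_{(j+6)\be})Z_\al\big).
\end{array}
\end{equation}

\begin{proposition}\label{rank}
The map $\Sym^2H^0(X,2K)\to H^0(X,4K)$ has rank at least $54$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lift} to the functions \eqref{fi} and to $\ell_2$. The data are listed in Table \ref{data}; those of $\ell_2$ are not needed, since $\tilde\ell_2^{\,2}\equiv\ell_2^2$ modulo $4$.

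\begin{table}[htp]
\caption{The data of Lemma \ref{lift} for $f_1,\ldots,f_8$.}\label{data}
\small
$$
\begin{array}{|c|l|l|ccccccc|}\hline
&\{j:s_j=1\}&\{p:e_p=1\}&n_0&n_1&n_2&n_3&n_4&n_5&n_6\\ \hline
f_1&6&3,4,6&\ell_3&0&\ell_1&\ell_1&0&\ell_4&\ell_2\\
f_2&3,4&0,2,3,4&\ell_6&\ell_4&0&\ell_6&\ell_3&\ell_1&\ell_4\\
f_3&2,3,5&1,3,5&0&\ell_0&\ell_0&\ell_2&\ell_2&\ell_4&\ell_5\\
f_4&6&0,4,5&\ell_3&\ell_4&0&\ell_2&\ell_2&\ell_1&\ell_4\\
f_5&1,2,6&3,4,6&0&0&\ell_5&\ell_6&\ell_2&\ell_3&0\\
f_6&0,2,4&0,3,4,5,6&\ell_5&\ell_6&\ell_0&\ell_1&\ell_3&0&\ell_4\\
f_7&&0,2,3,4&\ell_5&\ell_4&\ell_1&\ell_1&0&\ell_3&\ell_2\\
f_8&&2,4,5,6&\ell_6&\ell_0&\ell_5&\ell_2&\ell_0&\ell_3&0\\ \hline
\end{array}
$$
\end{table}

By \eqref{quadric}, we can define elements of $\Rr/2\Rr$ by
\begin{align*}
H&=\tfrac12(\tilde f_1\tilde f_2+\tilde f_3\tilde f_4+\tilde f_5\tilde f_6+\tilde f_7\tilde f_8+\tilde\ell_2^{\,2}),\\
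H'&=A^2+D^2+E^2+F^2+BD+CD+CG+EF+EG .
\end{align*}
The reduction of the saturation of the image of $\Sym^2\Vv$ in $\Rr$ contains both $J$ and $H$. Since $H'\in J$, by Proposition \ref{mod2} it suffices to show that $H+H'$ vanishes on the double curves and that $\varphi(H+H')=1$.

Let $i\mapsto i'$ be the pairing $(12)(34)(56)(78)$. Then
$$
2c_{-2}(H)=\sum_{i\ {\rm odd}}c_{-1}(\tilde f_i)c_{-1}(\tilde f_{i'})+\sum_ic_{-2}(\tilde f_i)c_0(f_{i'}).
$$
By \eqref{polar} and Table \ref{restr}, the values of $c_{-2}(H)/\al\be\ga$ on $\Ll_0,\ldots,\Ll_6$ are
$$
\al+P_{\al\be\ga},\quad\ga+P_{\be\ga},\quad P_\be,\quad\al+P_\be,\quad\ga+P_{\al\ga},\quad P_{\al\be},\quad\al+P_\al .
$$
These are also the values for $H'$.

Next, \eqref{polar} gives $\rho_j(H)=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\frac12\sum_i\cyc\frac{a_{j\al}\,c_0(\tilde f_{i'})}{\al},\qquad
\Sigma_2=\sum_i\cyc\frac{(h_{j\al}+n_{j+1}[j]u)\,c_0(f_{i'})}{\al},\\
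\Sigma_3=\sum_ib_j\,c_1(f_{i'}),
\end{gather*}
and $a,h,n,b$ are the data of $f_i$. Only $\Sigma_1$ involves values modulo $4$. By Table \ref{basic} and \eqref{c0delta}, the values $c_0(\tilde f_i)$ that occur in it are the following.
{\small
$$
\begin{array}{lll}
\Ll_0:&\tilde f_1:\ -\be+2(\ga+P_\ga+Z_\be+Z_\ga),&\tilde f_3:\ \be-P_\be+2P_\al,\\
&\tilde f_5:\ \al+P_\al-P_\be+2(\be+P_\ga+Z_\al+Z_\be+Z_\ga),\\[.2em]
\Ll_1:&\tilde f_1:\ 2(\al+Z_\al+Z_\be+Z_\ga),&\tilde f_3:\ -\be+P_\al-P_\be+2(\al+P_\ga+Z_\al),\\
&\tilde f_6:\ \al-P_\al-P_\ga+2(\be+Z_\ga),\\[.2em]
\Ll_2:&\tilde f_3:\ \be+2(P_{\al\be\ga}+Z_\al+Z_\be+Z_\ga),&\tilde f_4:\ -P_\be+2(\al+P_\al+Z_\al),\\
&\tilde f_5:\ \al+2(P_\al+Z_\be),&\tilde f_6:\ \be+2(P_\al+Z_\al),\\[.2em]
\Ll_3:&\tilde f_1:\ \be+2(\ga+P_\be+Z_\ga),&\tilde f_4:\ \ga+2(\al+P_{\al\be\ga}),\\[.2em]
\Ll_4:&\tilde f_1:\ P_\be+2(\al+Z_\al),&\tilde f_3:\ -\al+2(\be+Z_\al+Z_\be+Z_\ga),\\
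&\tilde f_5:\ \al-P_\be+P_\ga+2(P_\al+Z_\be),\\[.2em]
\Ll_5:&\tilde f_2:\ \be+2(P_{\al\be\ga}+Z_\ga),&\tilde f_4:\ \ga-P_\al+2(\al+P_\be+Z_\be),\\[.2em]
\Ll_6:&\tilde f_2:\ \ga+P_\ga+2(\be+P_\al+Z_\al+Z_\be),&\tilde f_3:\ -\al-P_\al+P_\ga+2Z_\be,\\
&\tilde f_6:\ -\ga+2Z_\ga .
\end{array}
$$}%
The resulting sums are in Table \ref{sums}, together with $\rho_j(H')$, which is given by \eqref{resid}. In the last column, the only starred position with a nonzero coefficient is that of $v$ for $j=5$. Thus $\varphi(H+H')=1$.
\end{proof}

\begin{table}[htp]
\caption{The residues of $H$ and $H'$.}\label{sums}
\scriptsize
$$
\begin{array}{|c|l|l|}\hline
j&\Sigma_1&\Sigma_2\\ \hline
0&1+u^2+v^3+w^3&1+w+u^2+u^3\\
1&1+u+v+u^3+v^3+w^3&u+v+w^2+v^3+w^3\\
2&1+u+v+u^2+w^2+u^3+w^3&1+u+w+u^2+v^2+w^2+u^3+w^3\\
3&u+v+w+v^2&u+v+u^2+v^2+w^2+u^3+v^3\\
4&1+v+w+v^2+u^3+w^3&u+u^2+v^2+w^2+v^3\\
5&v+u^2&v+u^2+v^2+w^2+u^3+w^3\\
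6&1+v+w+w^2+u^3+v^3&1+w+u^3+v^3\\ \hline
\end{array}
$$
$$
\begin{array}{|c|l|l|l|}\hline
j&\Sigma_3&\rho_j(H')&\rho_j(H+H')\\ \hline
0&u+w+u^2+u^3+v^3+w^3&1+u+v+u^2&1+v\\
1&u+v+w+v^2+u^3&w+v^2+w^2&1+u+v\\
2&v+u^2+w^2&w+u^2+v^2+w^2&0\\
3&1+u+w^2+u^3+v^3&1+w+u^2&u\\
4&v+v^2+w^2+u^3+v^3+w^3&w+u^2+v^2&1+u\\
5&u+v+v^2+w^2+u^3+w^3&0&u+v\\
6&1+u+v+w+v^2+w^2&v^2&1+u+w\\ \hline
\end{array}
$$
\end{table}

\begin{remark}
The calculation can be summarized in one identity of rational functions modulo $2$, which is convenient for an independent check:
$$
H+H'=\ell_0^2+\ell_1\ell_2+\frac{\ell_3^2\ell_6}{\ell_0}+\frac{\ell_4^3}{\ell_1}+\frac{\ell_1\ell_6^2}{\ell_3}+\frac{\ell_0\ell_2^2}{\ell_4}+\frac{\ell_1(\ell_1\ell_3+\ell_4^2)}{\ell_5}+\frac{\ell_4^3}{\ell_6}.
$$
The polar terms are read off Table \ref{sums}. The polynomial part, which we do not use, is found by evaluation at points over $\Ff_8$.
\end{remark}

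\section{Cubic equations}\label{s5}
From now on all vector spaces and subschemes are defined over $\Qq_2$. Put $R_k=H^0(X,2kK)$, $R=\bigoplus R_k$ and $V=R_1$. The system $|2K|$ has no base points by Reider's theorem \cite{R}. The ring $R$ is Cohen--Macaulay, because $H^1(X,2kK)=0$ for all $k\in\Zz$. Since $\dim R_k=18k^2-9k+1$, its Hilbert series is
\begin{equation}\label{hilb}
(1+7t+28t^2)/(1-t)^3 .
\end{equation}
So $R$ has regularity two as an $S$-module. By Proposition \ref{rank}, the kernel and the cokernel of $S_2\to R_2$ have dimension $r\leq1$.

\begin{lemma}\label{base}
Let $W\subset V$ be a subspace whose base scheme $Z\subset X$ is finite or empty. Then $R_2\to H^0(\Oo_Z(4K))$ is onto and $R_3/WR_2=H^0(\Oo_Z(6K))$. The base scheme is always finite or empty if $\dim W\geq6$.
\end{lemma}

\begin{proof}
Two general elements of $W$ cut out a scheme $Z'$ of length $36$. The ideal that they generate in $R$ is saturated, and by \eqref{hilb} the quotient by it has dimension $36$ in degrees $2$ and $3$. So in these degrees the quotient is the full space of sections on $Z'$. The first two claims follow.

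By \cite[Lemma 2.1]{F}, the self-intersection of any line bundle on $X$ is divisible by $9$. So the fixed part of $W$ is numerically a multiple of $K$. If it is nonzero and $\dim W\geq6$, we get a line bundle numerically equivalent to $K$ with six independent sections. Its square then has at least eleven, whereas Kodaira vanishing gives ten.
\end{proof}

\begin{lemma}\label{points}
The surface $X$ has no closed points of degree one or two. At a closed point of degree four, the values of the elements of $V$ span a $\Qq_2$-space of dimension at least three.
\end{lemma}

\begin{proof}
Let $x$ be a closed point of degree at most four, and let $\mathfrak o$ be the ring of integers of its field. After trivializing $\omega^2$, we will find three elements of $\Vv$ with $\Ff_2$-independent values in $\mathfrak o/2\mathfrak o$ when the degree is four. There are three cases.

\medskip
Suppose that $x$ reduces to a smooth point of $X_0$. This point lies on no line over $\Ff_2$. So $\ell_0,\ell_1,\ell_2$ have independent values there, and the degree is at least three.

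\medskip
Suppose that $x$ reduces to a point of $\Ee_p=\Ll_{p^*}$ which is not a triple point. The residue field is larger than $\Ff_2$, and the equation $zz'=2$ forces ramification. So the degree is four, the residue field is $\Ff_4$, and $z$ is a uniformizer. One of $A,\ldots,G$ is a unit at $x$. If $f$ vanishes on the double curve and $d_1(f)=0$ along $\Ee_p$, then its value modulo $2$ is $c_0(f)z$ times a fixed unit. For $p\neq0$ we take $f=\ell_{p-1},\ell_{p-2}$. Their restrictions to $\Ll_{p^*}$ are independent, because $p$ is not on the line $p^*$. For $p=0$ we take $f=\ell_6,F+\ell_0$, which have $d_1=0$ and $c_0=\be,\be^2/\ga$. In both cases the ratio of the two values of $c_0$ lies in $\Ff_4\setminus\Ff_2$.

\medskip
Suppose that $x$ reduces to the triple point $T$, with local equation $zz'z''=2$. Then the ramification index is at least three. If the degree is four, the residue field is $\Ff_2$ and we may assume that $z,z',z''$ have valuations $1,1,2$. Let $(p,j)$ be the flag of the branch $z''=0$. The axes of $z$ and $z'$ lie on the images of $\Ll_j$ and $\Ll_{p^*}$. The section $T$ has valuation $0$. A linear form with $m(p)=1$ vanishes on the three axes and contains the term $zz'$, so it has valuation $2$.

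The linear term of a section $T'\neq T$ along an axis is the number of flags of $T'$ on the corresponding line, modulo $2$. If $j\neq p^*$, then by Table \ref{restr} some $T'$ contains exactly one of the terms $z,z'$, so it has valuation $1$. If $j=p^*$, the flag is $5\be$, and we use $F+\ell_0$. This section vanishes on the three axes. It has $d_1=0$ on $\Ee_0$, $c_0=\be^2/\ga$ on $\Ll_5$, and $c_0=0$ on $\Ll_6$. Hence it contains none of the terms $zz',z^2z',zz'^2$, and exactly one of $zz'',z'z''$. So it has valuation $3$.
\end{proof}

\begin{lemma}\label{lines}
A subspace $W\subset V$ of codimension at most one has no base points. If $W$ has codimension two, then its base scheme $Z$ is empty or is a reduced point of degree three, and $S_2\to H^0(\Oo_Z(4K))$ is onto.
\end{lemma}

\begin{proof}
The image of $S_2$ in $H^0(\Oo_Z(4K))$ has dimension at most $1$ in the first case and at most $3$ in the second. By Lemma \ref{base} and $r\leq1$, the length of $Z$ is at most $2$, respectively $4$. Lemma \ref{points} leaves only the stated possibilities. By the first case, a point of degree three cannot map to a rational point of $\Pp^9$. So it maps isomorphically to a point of a line, and imposes independent conditions on quadrics.
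\end{proof}

The last step is a calculation with Koszul cohomology in the sense of Green \cite{G}.

\begin{proof}[Proof of Theorem \ref{main}]
The series form a basis by Proposition \ref{basis}. Let $I$ and $\Nn$ be the kernel and the cokernel of $S\to R$. The module $\Nn$ is generated by $\Nn_2$, which has dimension $r$. For $s\in V$ and $\mu\in R_{k+1}^\vee$, we write $s\mu\in R_k^\vee$ for the functional $f\mapsto\mu(sf)$.

If $\mu\in\Nn_3^\vee$, then $V\mu\subset\Nn_2^\vee$, so $\mu$ is killed by a subspace of $V$ of codimension at most one. By Lemmas \ref{lines} and \ref{base}, $\mu=0$. Hence $\Nn_k=0$ for all $k\geq3$. Since $2K$ is ample, it follows that $X$ is embedded. Moreover $\dim I_3=220-136=84$.

\medskip
We now show that $I$ has no minimal generators of degree $d\geq4$. For such $d$ we have $\Tor_1^S(R,\Qq_2)_d=0$, so the space of these generators is the cokernel of
$$\Tor_2^S(R,\Qq_2)_d\to\Tor_2^S(\Nn,\Qq_2)_d .$$
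The target vanishes unless $r=1$ and $d=4$, when it is $\wedge^2V\otimes\Nn_2$. Suppose that the cokernel is nonzero, and let $\epsilon\in R_2^\vee$ span $\Nn_2^\vee$. Then there is an alternating form $\eta\neq0$ on $V$ such that $\eta\otimes\epsilon$ vanishes on the kernel of $\wedge^2V\otimes R_2\to V\otimes R_3$. In other words, there is a linear map $\mu:V\to R_3^\vee$ with
\begin{equation}\label{cob}
\eta(s,s')\,\epsilon=s\,\mu(s')-s'\mu(s)\qquad\text{for all }s,s'\in V .
\end{equation}
We may replace $\mu(s)$ by $\mu(s)-s\xi$ for any $\xi\in R_4^\vee$. By exactness of the Koszul complex, we can in this way make $\mu$ vanish on any given $\eta$-isotropic subspace that is spanned by a regular sequence.

\medskip
Suppose that $\eta$ has rank two, and let $Z$ be the base scheme of $\ker\eta$. Two general elements $s_1,s_2\in\ker\eta$ cut out a finite scheme $Z'$. Since $Z$ is reduced by Lemma \ref{lines}, $Z'$ coincides with $Z$ near $Z$. Arrange that $\mu(s_1)=\mu(s_2)=0$. By \eqref{cob} and Lemma \ref{base}, all $\mu(s)$, and hence $\epsilon$, are functionals on sections over $Z'$, and \eqref{cob} can be localized at the points of $Z'$. At a point outside $Z$ some $s_0\in\ker\eta$ is invertible. There $\mu(s)=s\mu(s_0)/s_0$ for all $s$, and so $\epsilon$ vanishes there. Thus $\epsilon$ factors through $Z$. It kills the image of $S_2$, so it is zero by Lemma \ref{lines}. This is a contradiction.

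\medskip
Suppose that $\eta$ has rank $2k\geq4$. View it as a map $V\to V^\vee$ and let $\Pi\cong\Pp^{2k-1}\subset\Pp^9$ be the projectivization of its image. The intersection $X\cap\Pi$ is finite or empty if $k=2$, by Lemma \ref{base}. It has dimension at most one if $k=3$, and at most two in general.

Take a general $s_1\in V$. Its divisor is irreducible and reduced, and $\eta(s_1)\notin X$. The lines spanned by $\eta(s_1)$ and $\eta(s_2)$ with $s_2\in s_1^\perp$ form a projective space of dimension $2k-3>\dim X\cap\Pi$. So for general $s_2\in s_1^\perp$ this line misses $X$, which means that $\langle s_1,s_2\rangle^\perp$ has no base points. With a general $s_3$ in the latter space, $W=\langle s_1,s_2,s_3\rangle$ is isotropic and has no base points. Arrange that $\mu(W)=0$. By \eqref{cob} and Lemma \ref{base} we get $\mu(W^\perp)=0$. Then \eqref{cob} shows that for $s\notin W^\perp$ the functional $\mu(s)$ is nonzero and is killed by $(W+\langle s\rangle)^\perp$. By Lemma \ref{base} this subspace has a base point. Equivalently, the span of $\Pp(\eta W)$ and $\eta(s)$ meets $X$.

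On the other hand $\Pp(\eta W)$ misses $X$, because $W\subset W^\perp$. So the projection of $\Pi$ from $\Pp(\eta W)$ maps $X\cap\Pi$ dominantly to a projective space of dimension at least $2k-1-\min(k,3)$. This number exceeds $\dim X\cap\Pi$, which is again a contradiction. We conclude that $I_3$ generates $I$ in all degrees $\geq3$.

\medskip
It remains to find the resolution of $R$. For $i\geq1$ we have $\Tor_i^S(R,\Qq_2)_{i+1}=\Tor_i^S(S/I,\Qq_2)_{i+1}$. This space has dimension $r$ for $i=1$. It is zero for $i\geq2$, because a single quadric has no syzygies. Since $R$ has regularity two, the other Betti numbers are read off from
$$
(1+7t+28t^2)(1-t)^7=1-84t^3+378t^4-756t^5+840t^6-540t^7+189t^8-28t^9 .
$$
This finishes the proof.
\end{proof}

\end{document}
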